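\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf\Large A short proof of stability in the inverse boundary value
problem for the dynamical Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Bellassoued,
Cristofol and Soccorsi for the two isotropic coefficients of the time-dependent
Maxwell system, and improve the estimate from H\"older to Lipschitz. The unknown
coefficients are treated as two additional, stationary components of the wave,
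so that a single inequality for the wave operator suffices. The observation time
printed in the original theorem is shorter than the one used in its proof, and
we show by an example that it is insufficient. Our proof covers every time that
the original argument covers, and shorter ones.
\end{abstract}

\section{Introduction}

This paper concerns the recovery of an isotropic electromagnetic medium from
boundary data. Let $\Omega\subset\R^3$ be a bounded simply connected domain with
smooth boundary $\Gamma$ and outward unit normal $\nu$. The real vector fields
$D$ and $B$ solve
\begin{equation}\label{max}
\begin{array}{ll}
D'=\curl(\mu B),\quad B'=-\curl(\lambda D) & \text{in } Q=\Omega\times(-T,T),\\
\dive D=\dive B=0 & \text{in } Q,\\
D\times\nu=0,\quad B\cdot\nu=0 & \text{on } \Sigma=\Gamma\times(-T,T),\\
(D,B)(\cdot,0)=(D_0,B_0) & \text{in } \Omega,
\end{array}
\end{equation}
where primes denote time derivatives. The inverse permeability $\mu$ and the
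inverse permittivity $\lambda$ belong to $\mathcal C^2(\Ob)$ and satisfy
\begin{equation}\label{pos}
\mu\ge\mu_0>0,\qquad \lambda\ge\lambda_0>0 .
\end{equation}
Let $\mathcal V$ be the space of pairs of divergence-free $H^1$ fields obeying
the boundary conditions in \eqref{max}. Initial data in $\mathcal V$ give rise
to a unique solution, see \cite[\S1]{BCS}.

\subsection{Inverse problem}

The problem is to find $\mu$ and $\lambda$ from the traces
$D_\nu=(D\cdot\nu)\nu$ and $B_\tau=B-(B\cdot\nu)\nu$ on $\Sigma$, recorded for
two choices of the initial data. Bellassoued, Cristofol and Soccorsi \cite{BCS}
obtained a H\"older stability estimate by the method of Bukhgeim and Klibanov
\cite{BK}. Their result was restated for observations of the electric field
in \cite{BCN}. For interior observations, see Li \cite{Li}.

The proof in \cite{BCS} imports two Carleman estimates, one for the wave
operator and one for the stationary div--curl system. It applies the first to
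two time derivatives of the solution, after a cut-off in time, and reduces the
boundary terms in geodesic coordinates. It then chains three weighted estimates
for the coefficients and optimizes the large parameter. A separate Carleman
estimate for the unknown coefficient also appears in the simplified treatment of
the acoustic problem in \cite{BCLY}.

Our argument differs in two respects.
\begin{itemize}
\item We append the differences of the coefficients to the time derivative of
the difference of the solutions. The resulting vector satisfies a closed
differential inequality. The stationary Carleman estimate and the chain of
weighted estimates disappear, and the Maxwell system enters only through three
pointwise bounds. We have not seen this device elsewhere.
\item The one remaining Carleman estimate has a plain quadratic weight and is
proved here in full. No cut-off, change of coordinates or optimization is
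needed, and no estimate is quoted.
\end{itemize}

The other ingredients are known. The decoupling of the system, the inversion of
the matrix $\mathcal K$ below, and the recovery of normal derivatives from the
equations come from \cite{BCS}. Carleman estimates with quadratic weight are
classical \cite{LRS,KT}. Lemma \ref{obs} follows the scheme of Imanuvilov and
Yamamoto \cite{IY}, in the form without cut-off due to Huang, Imanuvilov and
Yamamoto \cite{HIY}. For the combination of Carleman and energy estimates, see
also \cite{KK}. Expressing an unknown coefficient through the solution at $t=0$
is common in this method, see for instance \cite{KLZ}.

\subsection{Notations and statement of the main result}

Fix $x_0\notin\Ob$ and write
$$
r=\min_{\Ob}|x-x_0|,\qquad R=\max_{\Ob}|x-x_0|,\qquad
c=\mu\lambda,\qquad c_0=\mu_0\lambda_0 .
$$
Fix also $\rho\in(0,c_0)$, $M_0>0$, and the intersection $\omega$ of $\Omega$
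with a neighbourhood of $\Gamma$. As in \cite{BCS}, the admissible set
$\Lambda_\omega(M_0)$ consists of the pairs $(\mu,\lambda)$ that take prescribed
values in $\omega$, have $\mathcal C^2(\Ob)$ norm at most $M_0$, and satisfy
\eqref{pos} and
\begin{equation}\label{geo}
\tfrac32\,|\nabla\log c(x)|\,|x-x_0|\le 1-\rho/c_0,\qquad x\in\Ob .
\end{equation}
We use \eqref{geo} only through its consequence
\begin{equation}\label{pc}
c(x)-\tfrac12|x-x_0|\,|\nabla c(x)|\ge\varrho,\qquad x\in\Ob,
\end{equation}
which holds on all of $\Lambda_\omega(M_0)$ with $\varrho=(2c_0+\rho)/3$.

Given initial data $(D_0^k,B_0^k)$, $k=1,2$, let $\mathcal K(x)$ be the
$12\times6$ matrix of the map
$$
(\xi,\eta)\longmapsto
(\xi\times B_0^1,\ \eta\times D_0^1,\ \xi\times B_0^2,\ \eta\times D_0^2),
\qquad \xi,\eta\in\R^3 .
$$
We assume that one of its $6\times6$ minors satisfies
\begin{equation}\label{minor}
m(x)\neq0,\qquad x\in\overline{\Omega\setminus\omega}.
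\end{equation}
Let $(D_i^k,B_i^k)$ solve \eqref{max} with coefficients $(\mu_i,\lambda_i)$ and
data $(D_0^k,B_0^k)$. The a priori bound is
\begin{equation}\label{apriori}
\|(D_i^k,B_i^k)\|_{\mathcal C^3(-T,T;W^{2,\infty}(\Omega))}\le M,\qquad i,k=1,2 .
\end{equation}
With $\mathscr H(\Sigma)=H^3(-T,T;L^2(\Gamma))\cap H^2(-T,T;H^1(\Gamma))$, the
distance between the observations is
$$
\mathcal N=\sum_{k=1}^2\Big(\|(B_1^k-B_2^k)_\tau\|_{\mathscr H(\Sigma)}
+\|(D_1^k-D_2^k)_\nu\|_{\mathscr H(\Sigma)}\Big).
$$

\begin{theorem}\label{main}
Let $(D_0^k,B_0^k)\in H^2(\Omega)^6\cap\mathcal V$, $k=1,2$, satisfy
\eqref{minor}, and let $(\mu_i,\lambda_i)\in\Lambda_\omega(M_0)$, $i=1,2$, be
such that \eqref{apriori} holds. Let $\varrho=(2c_0+\rho)/3$, or any other
positive number for which $c=\mu_1\lambda_1$ obeys \eqref{pc}, and assume that
\begin{equation}\label{time}
\varrho\,T^2>R^2-r^2 .
\end{equation}
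Then, for every $\kappa\in(0,1]$,
\begin{equation}\label{stab}
\|\mu_1-\mu_2\|_{H^2(\Omega)}+\|\lambda_1-\lambda_2\|_{H^2(\Omega)}
\le C\,\mathcal N^{\kappa}.
\end{equation}
The constant $C$ depends only on $\Omega$, $T$, $M$, $M_0$ and the fixed
quantities $x_0$, $\varrho$, $\mu_0$, $\lambda_0$,
$\min_{\overline{\Omega\setminus\omega}}|m|$.
\end{theorem}

Theorem 1 of \cite{BCS} asserts \eqref{stab} for some $\kappa\in(0,1)$, under the
same hypotheses except that \eqref{time} is replaced by $T>c_0^{-1/2}R$. Its
proof, however, enlarges $T$ until $\varrho T^2>R^2$, see \cite[\S2.1]{BCS}.
There $\varrho$ is a pseudo-convexity constant, whose defining inequality is
equivalent to \eqref{pc} (see \S\ref{settings}). Hence Theorem \ref{main}
contains everything that argument yields.

Condition \eqref{time} always holds when $T\ge\sqrt{3/2}\,c_0^{-1/2}R$. It
follows from the printed condition $T>c_0^{-1/2}R$ whenever
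$3r^2\ge(1-\rho/c_0)R^2$. We do not claim that \eqref{time} is optimal. We do
not prove the theorem under the printed condition in general, because that
statement is false.

\begin{theorem}\label{counter}
There are $\Omega$, $\omega$, $x_0$, an admissible set $\Lambda_\omega(M_0)$, a
time $T>c_0^{-1/2}R$, a bound $M$ and smooth initial data obeying \eqref{minor}
with the following property. For no $C,\kappa>0$ does \eqref{stab} hold for all
pairs of admissible coefficients satisfying \eqref{apriori}.
\end{theorem}

Section 2 treats the wave operator, and Section 3 deduces Theorem \ref{main}.
Section 4 proves Theorem \ref{counter} and plays no part in the proof of
Theorem \ref{main}.

\section{Carleman estimate for the wave operator}

\subsection{The settings}\label{settings}

In Sections 2 and 3 we place the origin at $x_0$. Let $c\in\mathcal C^2(\Ob)$
obey \eqref{pc}, so that in particular $c\ge\varrho$. For $0<\beta<\varrho$ and
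$u\in W^{2,\infty}(Q;\R^N)$, set
$$
Pu=u''-\dive(c\nabla u),\qquad \E=|u|^2+|u'|^2+c|\nabla u|^2,\qquad
\psi=\tfrac12(|x|^2-\beta t^2),
$$
with $P$ acting on each component. In this section the constants depend only on
$\Omega$, $T$, $\varrho$, $\beta$ and a bound for $\|c\|_{\mathcal C^2(\Ob)}$.

The vector $2(x\cdot\xi)\xi-|\xi|^2x$ has length $|x||\xi|^2$. Therefore
\eqref{pc} gives
\begin{equation}\label{F}
F(\xi):=c|\xi|^2+(x\cdot\xi)(\nabla c\cdot\xi)-\tfrac12(x\cdot\nabla c)|\xi|^2
\ge\varrho|\xi|^2,\qquad \xi\in\R^3 .
\end{equation}
Inequality \eqref{F} is the pseudo-convexity condition of \cite{BCS} for the
weight $|x|^2$. It implies \eqref{pc} in turn, since that vector takes every
direction as $\xi$ varies.

\begin{lemma}\label{carl}
For all sufficiently large $s$ and all $u\in W^{2,\infty}(Q;\R^N)$,
$$
s\int_Qe^{2s\psi}\E\le C\int_Qe^{2s\psi}|Pu|^2+Cs^3\int_Q|u|^2
+Cs^3\int_{\p Q}e^{2s\psi}\E .
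$$
\end{lemma}

\begin{proof}
We may take $N=1$. Fix $\theta\in(\beta,\varrho)$ and put $w=e^{s\psi}u$,
$$
X=\beta t\,\p_t+c\,x\cdot\nabla,\qquad
a=\tfrac12\big(\beta+\dive(cx)\big)-\theta,\qquad
q=c|x|^2-\beta^2t^2 .
$$
With $Sw=Pw-s^2qw$ and $Yw=Xw+aw$, we have
$e^{s\psi}Pu=Sw+2sYw+2s\theta w$. Hence
\begin{equation}\label{split}
4s\,Sw\,Yw\le\tfrac12(Sw+2sYw)^2\le e^{2s\psi}|Pu|^2+4\theta^2s^2w^2 .
\end{equation}
Write $\simeq$ for equality up to boundary terms bounded by
$C\int_{\p Q}(|\nabla_{x,t}w|^2+s^2w^2)$. The space-time divergence of $X$ is
$2a+2\theta$. So $\int_Q(\frac12Xf+af)\simeq-\theta\int_Qf$, both for
$f=L:=c|\nabla w|^2-w'^2$ and for $f=s^2qw^2$. Now
\begin{align*}
c\nabla w\cdot\nabla Yw-w'(Yw)'
&=\tfrac12XL+aL+cF(\nabla w)-\beta w'^2+cw\nabla a\cdot\nabla w,\\
qw\,Yw&=\tfrac12X(qw^2)+aqw^2-\tfrac12(Xq)w^2 .
\end{align*}
Integrating by parts, we get
\begin{align*}
\int_QSw\,Yw\simeq\int_Q\Big[&c\big(F(\nabla w)-\theta|\nabla w|^2\big)
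+(\theta-\beta)w'^2\\
&+s^2\big(\theta q+\tfrac12Xq\big)w^2+cw\nabla a\cdot\nabla w\Big].
\end{align*}
By \eqref{F}, the first line of the integrand is at least
$C^{-1}|\nabla_{x,t}w|^2$. Where $\psi\ge0$ we have $\beta t^2\le|x|^2$, so that
$$
q\ge0,\qquad \tfrac12Xq=cF(x)-\beta^3t^2\ge(\varrho^2-\beta^2)r^2>0 .
$$
Where $\psi<0$ we have $|w|\le|u|$. Thus
$(\theta q+\frac12Xq)w^2\ge C^{-1}w^2-Cu^2$ throughout $Q$. With
$I=|\nabla_{x,t}w|^2+s^2w^2$, inequality \eqref{split} now yields
$$
s\int_QI\le C\int_Qe^{2s\psi}|Pu|^2+C\int_QI+Cs^3\int_Qu^2+Cs\int_{\p Q}I .
$$
For large $s$ the second term on the right is absorbed. The lemma follows, since
$C^{-1}e^{2s\psi}\E\le I\le Cs^2e^{2s\psi}\E$.
\end{proof}

\subsection{An observability inequality}

\begin{lemma}\label{obs}
Assume \eqref{pc} and \eqref{time}. If $u\in W^{2,\infty}(Q;\R^N)$ satisfies
\begin{equation}\label{ineq}
|Pu(x,t)|^2\le C_0\big(\E(x,t)+\E(x,0)\big)\quad\text{a.e. in }Q,
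\end{equation}
then $\int_\Omega\E(x,0)\,dx\le C\int_\Sigma\E$, where $C$ depends also on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{time} we can choose $\beta\in(0,\varrho)$ such that
$d:=\max(0,R^2-\beta T^2)<r^2$. Then $2\psi(x,\pm T)\le d$,
$2\psi(x,0)\ge r^2$ and $2\psi\le R^2$. Put
$$
E_s(t)=\int_\Omega e^{2s\psi}\E\,dx,\qquad b=\int_\Sigma\E .
$$
Hypothesis \eqref{ineq} gives
\begin{equation}\label{source}
\int_\Omega e^{2s\psi}|Pu|^2dx\le C_0\big(E_s(t)+e^{-s\beta t^2}E_s(0)\big).
\end{equation}
Multiply the identity
$\E'=2u'\cdot(u+Pu)+2\sum_j\dive(c\,u_j'\nabla u_j)$ by $e^{2s\psi}$ and
integrate over $\Omega$. For every $s\ge0$, this gives
\begin{equation}\label{energy}
|E_s'(t)|\le C\Big((1+s)E_s(t)+e^{-s\beta t^2}E_s(0)
+e^{sR^2}\!\int_\Gamma\E\,d\sigma\Big).
\end{equation}
For $s=0$, Gronwall's lemma shows that $E_0(t)\le C(E_0(0)+b)$ on $[-T,T]$.
Consequently
\begin{equation}\label{ends}
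\int_Q|u|^2+E_s(T)+E_s(-T)\le Ce^{sd}\big(E_0(0)+b\big).
\end{equation}
Now let $s$ be large, and set
$$
Z=s^{-1/2}E_s(0)+s^3e^{sd}E_0(0)+s^3e^{sR^2}b .
$$
Insert \eqref{source} and \eqref{ends} in Lemma \ref{carl}, use
$\int_\R e^{-s\beta t^2}dt=Cs^{-1/2}$, and absorb the term $C\int E_s\,dt$. The
result is $s\int_{-T}^TE_s\,dt\le CZ$. Integrating \eqref{energy} over $(0,T)$,
we then get $E_s(0)\le CZ$. Since $E_0(0)\le e^{-sr^2}E_s(0)$, it follows that
$$
E_s(0)\le C\big(s^{-1/2}+s^3e^{-s(r^2-d)}\big)E_s(0)+Cs^3e^{sR^2}b .
$$
Fix $s$ so large that the coefficient of $E_s(0)$ on the right is at most $1/2$.
Then $E_0(0)\le E_s(0)\le Cb$.
\end{proof}

\section{Inverse problem}

\subsection{Linearized inverse problem}

Put $c=\mu_1\lambda_1$, $\mu=\mu_1-\mu_2$ and $\lambda=\lambda_1-\lambda_2$. The
fields $U_k=D_1^k-D_2^k$ and $V_k=B_1^k-B_2^k$ are divergence free, vanish at
$t=0$, and satisfy
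\begin{equation}\label{lin}
U_k'=\curl(\mu_1V_k+\mu B_2^k),\qquad
V_k'=-\curl(\lambda_1U_k+\lambda D_2^k).
\end{equation}
Write $W_k=(U_k,V_k)$, $p=(\mu,\lambda)$ and
$|p|_j=\sum_{|\alpha|\le j}|\p^\alpha p|$. We shall apply Lemma \ref{obs} to
$$
u(x,t)=\big(W_1'(x,t),\ W_2'(x,t),\ p(x)\big)\in\R^{14}.
$$
This function belongs to $W^{2,\infty}(Q)$ by \eqref{apriori}. Let $\E$ be its
energy density, as in \S\ref{settings}.

\subsection{Preliminary estimates}

\begin{lemma}\label{point}
With $\nabla_\tau$ denoting the tangential gradient on $\Gamma$, we have
\begin{align}
|Pu|^2&\le C\big(\E+|p|_2^2\big)&&\text{a.e. in }Q,\label{a}\\
|p|_2^2&\le C\,\E(\cdot,0)&&\text{a.e. in }\Omega,\label{b}\\
\E&\le C\sum_{k=1}^2\big(|W_k'|^2+|W_k''|^2+|\nabla_\tau W_k'|^2\big)
&&\text{on }\Sigma.\label{c}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{lin} in $t$ gives
\begin{align*}
U_k''+\curl\big(\mu_1\curl(\lambda_1U_k)\big)
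&=\curl\big(\mu\,\p_tB_2^k-\mu_1\curl(\lambda D_2^k)\big),\\
V_k''+\curl\big(\lambda_1\curl(\mu_1V_k)\big)
&=-\curl\big(\lambda\,\p_tD_2^k+\lambda_1\curl(\mu B_2^k)\big).
\end{align*}
On divergence-free fields $\curl\curl=-\Delta$. The left sides are therefore
$PW_k$ plus a first order spatial operator, with bounded time-independent
coefficients, applied to $W_k$. By \eqref{apriori}, the time derivatives of the
right sides are bounded by $C|p|_2$. One more differentiation in $t$ thus gives
$|PW_k'|\le C(|W_k'|+|\nabla W_k'|+|p|_2)$. Also
$|Pp|=|\dive(c\nabla p)|\le C|p|_2$. This proves \eqref{a}.

At $t=0$, \eqref{lin} reads $U_k'=\curl(\mu B_0^k)$ and
$V_k'=-\curl(\lambda D_0^k)$. By \eqref{apriori}, the initial data are bounded in
$W^{2,\infty}(\Omega)$. Hence, for $i=1,2,3$,
\begin{align*}
\p_iU_k'(\cdot,0)&=\nabla\p_i\mu\times B_0^k+O(|p|_1),\\
\p_iV_k'(\cdot,0)&=-\nabla\p_i\lambda\times D_0^k+O(|p|_1).
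\end{align*}
Since $p$ is part of $u$, we have $|p|_1^2\le C\E(\cdot,0)$. Therefore
$|\mathcal K(\nabla\p_i\mu,\nabla\p_i\lambda)|^2\le C\E(\cdot,0)$. By
\eqref{minor} and Cramer's rule, \eqref{b} follows on
$\overline{\Omega\setminus\omega}$. On the rest of $\Omega$, which is an open
subset of $\omega$, the function $p$ vanishes.

Finally, let $v\in\mathcal C^1(\Ob)^3$. On $\Gamma$ we have
$\dive v=\nu\cdot\p_\nu v+O(|\nabla_\tau v|)$ and
$\curl v=\nu\times\p_\nu v+O(|\nabla_\tau v|)$, so that
$$
|\nabla v|\le C\big(|\dive v|+|\curl v|+|\nabla_\tau v|\big).
$$
Near $\Gamma$ we have $p=0$, hence $\curl(\lambda_1U_k')=-V_k''$ and
$\curl(\mu_1V_k')=U_k''$. Taking $v=U_k'$ and $v=V_k'$ gives \eqref{c}.
\end{proof}

\subsection{Completion of the proof of the main result}

By \eqref{a} and \eqref{b}, the function $u$ satisfies \eqref{ineq}. The boundary
conditions in \eqref{max} say that $W_k=((U_k)_\nu,(V_k)_\tau)$ on $\Sigma$. So
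\eqref{b}, Lemma \ref{obs} and \eqref{c} give
$$
\|p\|_{H^2(\Omega)}^2\le C\int_\Omega\E(x,0)\,dx\le C\int_\Sigma\E
\le C\sum_{k=1}^2\|W_k'\|_{H^1(\Sigma)}^2\le C\mathcal N^2 .
$$
This is \eqref{stab} with $\kappa=1$. The other values of $\kappa$ follow from
$\|p\|_{H^2(\Omega)}\le CM_0$ and $\min(1,\mathcal N)\le\mathcal N^\kappa$.
Theorem \ref{main} is proved.\qed

\section{The observation time}

We now prove Theorem \ref{counter}. Condition \eqref{geo} allows rays to bend,
and a bent ray may stay in $\Omega$ throughout $[-T,T]$ although
$T>c_0^{-1/2}R$. Such rays are a known obstruction to stability in linear
problems, see \cite{SU}. To handle the nonlinear terms, we compare two opposite
perturbations of the same medium.

\subsection{The example}

Take $T=1/4$ and $\varepsilon=10^{-4}$, and consider the arc
$\gamma(t)=(\cos t,0,\sin t)$, $|t|\le T$. Let $\Omega$ be a smooth simply
connected domain that contains the arc and lies within distance $\varepsilon$ of
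it. Put
$$
x_0=(1+2\varepsilon,0,0),\qquad \mu_0=\lambda_0=1-2\varepsilon,\qquad
\rho=c_0/5,\qquad \mu_*(x)=\lambda_*(x)=|x| .
$$
Then $x_0\notin\Ob$ and $R\le2\sin\frac18+3\varepsilon<0.2497$, so
$T>c_0^{-1/2}R$. For $c_*=|x|^2$, the left side of \eqref{geo} equals
$3|x-x_0|/|x|<3/4$, whereas the right side is $4/5$.

The latitude $\phi(x)=\arcsin(x_3/|x|)$ is smooth on $\Ob$ and satisfies
$c_*|\nabla\phi|^2=1$. The arc $\gamma$ is a trajectory of the vector field
$c_*\nabla\phi$. Choose a closed ball $G$ centred at $\gamma(0)$, so small that
the set $G_T$ swept out by $G$ under this flow in the times $|t|\le T$ is a
compact subset of $\Omega$. Let $\omega$ be a smooth collar of $\Gamma$ disjoint
from $G_T$.

Take $\zeta\in\mathcal C_0^\infty(\Omega)$ equal to $1$ near
$\overline{\Omega\setminus\omega}$. With $e_1,e_2$ the first two coordinate
vectors, set $D_0^k=B_0^k=\frac12\curl(\zeta\,e_k\times x)$. These fields equal
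$e_k$ on $\overline{\Omega\setminus\omega}$. There $\mathcal K$ is constant and
injective, so \eqref{minor} holds.

Fix a nonzero real $\chi\in\mathcal C_0^\infty(\Omega)$ supported in $G$. For
small $h>0$ we compare $(\mu_+,\lambda_*)$ with $(\mu_-,\lambda_*)$, where
$$
\mu_\pm=\mu_*\pm h^8\chi\cos(\phi/h).
$$
Since $\mu_\pm\to\mu_*$ in $\mathcal C^7(\Ob)$, both pairs are admissible for a
fixed $M_0$. Moreover $\|\mu_+-\mu_-\|_{L^2(\Omega)}\ge h^8/C$. It remains to
check \eqref{apriori} and to show that $\mathcal N=O(h^J)$ for every $J$.

\subsection{Two classical facts}

Let $A(D,B)=(\curl(\mu B),-\curl(\lambda D))$, with the boundary condition
$D\times\nu=0$. Write $A_*$ and $A_\pm$ for the operators corresponding to the
coefficients above.

The first fact is that, for smooth positive coefficients,
\begin{equation}\label{reg}
\|e^{tA}\Phi\|_{H^l(\Omega)}\le C_l\|\Phi\|_{H^l(\Omega)},\qquad
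\Phi\in\mathcal C_0^\infty(\Omega)^6,\quad t\in\R,
\end{equation}
where $C_l$ depends on the coefficients only through \eqref{pos} and their
$\mathcal C^l$ norms. Indeed, $e^{tA}$ commutes with $A$ and preserves the energy
$\int(\lambda|D|^2+\mu|B|^2)$, the divergences and the condition $B\cdot\nu=0$.
One then iterates the estimate
$$
\|v\|_{H^l}\le C\big(\|v\|_{L^2}+\|\curl v\|_{H^{l-1}}+\|\dive v\|_{H^{l-1}}\big),
$$
valid when $v\times\nu=0$ or $v\cdot\nu=0$ on $\Gamma$ \cite{ABDG}. By
\eqref{reg} and the embedding $H^4\subset W^{2,\infty}$, the bound
\eqref{apriori} holds with $M$ independent of $h$.

The second fact is Lax's construction of geometric optics for symmetric
hyperbolic systems of constant multiplicity, see \cite{Lax} and
\cite[Chap.~5]{Rauch}. For $A_*$, the phases equal to $\phi$ at $t=0$ are
$\phi+\sigma t$, $\sigma\in\{0,\pm1\}$. Their rays are stationary or follow
$\pm c_*\nabla\phi$. The construction gives the following. Let $f$ range over a
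bounded set of $\mathcal C^\infty(\Ob)^6$, with support in $G$, and let $j\ne0$
and $J\ge1$ be integers. Then there is a field
$$
\Psi=\sum_{\sigma}e^{ij(\phi+\sigma t)/h}f_\sigma(x,t,h),\qquad |t|\le T,
$$
with amplitudes $f_\sigma$ uniformly bounded in $\mathcal C^\infty$ and supported
in $x\in G_T$, such that $\Psi(0)=e^{ij\phi/h}f$ and $\Psi'-A_*\Psi=O(h^J)$ in
$\mathcal C^J$.

Say that a family $\Phi_h$ has \emph{type} $j\in\mathbb Z$ if
\begin{itemize}
\item $e^{-ij\phi/h}\Phi_h$ is bounded in every $H^l(\Omega)$, and
\item when $j\ne0$, $\Phi_h=O(h^J)$ in $H^l(\omega)$ for all $J$ and $l$.
\end{itemize}
For families depending on time, the bounds are to be uniform for $|t|\le T$.
Then, uniformly for $f$ as above,
\begin{equation}\label{type}
e^{tA_*}\big(e^{ij\phi/h}f\big)\ \text{ has type } j .
\end{equation}
For $j=0$ this is \eqref{reg}. For $j\ne0$, Duhamel's formula and \eqref{reg}
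show that this field differs from $\Psi$ by $O(h^J)$ in $H^J(\Omega)$. Since $J$
is arbitrary and $\Psi$ vanishes in $\omega$, \eqref{type} follows.

\subsection{Proof of Theorem \ref{counter}}

We have $A_\pm=A_*\pm h^7\Pi_h$, where
$\Pi_h(D,B)=\big(h\curl(\chi\cos(\phi/h)B),0\big)$. For $k=1$ or $2$, define
$$
\Phi_0(t)=e^{tA_*}(D_0^k,B_0^k),\qquad
\Phi_n(t)=\int_0^te^{(t-t_1)A_*}\,\Pi_h\Phi_{n-1}(t_1)\,dt_1 .
$$
The field $\Phi_0$ has type $0$. The operator $\Pi_h$ maps a family of type $j$
to a sum $e^{i(j+1)\phi/h}f_++e^{i(j-1)\phi/h}f_-$, with $f_\pm$ bounded in
$\mathcal C^\infty$ and supported in $G$. By \eqref{type} and induction, $\Phi_n$
is a finite sum of families whose types have the parity of $n$. In particular,
type $0$ does not occur for odd $n$, so $\Phi_n=O(h^J)$ in $H^7(\omega)$ for
every odd $n$ and every $J$.

Let $\Phi_\pm=e^{tA_\pm}(D_0^k,B_0^k)$ be the two solutions to be compared. The
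partial sum $\Psi_\pm=\sum_{n<N}(\pm h^7)^n\Phi_n$ has the same initial value,
and
$$
\Psi_\pm'-A_\pm\Psi_\pm=-(\pm h^7)^N\Pi_h\Phi_{N-1}.
$$
The right side is supported in $G$ and is $O(h^{7N-7})$ in $H^7(\Omega)$. By
\eqref{reg}, $\Phi_\pm-\Psi_\pm=O(h^{7N-7})$ in $H^7(\Omega)$.

The even terms cancel in $\Psi_+-\Psi_-$, and $N$ is arbitrary. Hence
$\Phi_+-\Phi_-=O(h^J)$ in $H^7(\omega)$ for every $J$, uniformly for $|t|\le T$.
In $\omega$ this difference solves $\Phi'=A_*\Phi$, so its first three time
derivatives are $O(h^J)$ in $H^4(\omega)$. The trace theorem gives
$\mathcal N=O(h^J)$ for every $J$. As the left side of \eqref{stab} is at least
$h^8/C$, Theorem \ref{counter} follows.\qed

\end{document}
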